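\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\hh{\mathbb H}
\def\La{\Lambda}
\def\la{\lambda}
\def\s{\sigma}
\def\Int{\operatorname{Int}}
\def\Span{\operatorname{span}}
\def\Nor{\operatorname{Nor}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{On commuting billiards in arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A convex body in a space of constant curvature acts on almost all oriented geodesics by billiard reflection. We prove that the actions of two distinct convex bodies in the Euclidean space, the hyperbolic space or an open hemisphere of dimension $d\geq2$ commute if and only if the bodies are confocal ellipsoids. Nothing is assumed about smoothness, strict convexity or mutual position. For nested smooth bodies this was conjectured by S.~Tabachnikov and proved by A.~Glutsyuk in $\rr^2$ and in space forms of dimension $d\geq3$. We also classify commuting pairs in the whole sphere when one of the bodies is $C^1$-smooth, and we obtain a stability result.
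\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}

Let $\Sigma$ be $\rr^d$, $S^d$ or $\hh^d$, $d\geq2$. A \emph{convex body} is a compact convex set with non-empty interior; in $S^d$ it is required to lie in some open hemisphere. A \emph{line} is an oriented geodesic, and $-L$ is the line $L$ with the orientation reversed.

Let $\La_A$ be the set of lines meeting the interior of a convex body $A$. Each $L\in\La_A$ has an entry point and an exit point in $\partial A$. For almost every $L$ there is a unique supporting hyperplane at the exit point, and $\s_A(L)$ is the mirror image of $L$ in it. Outside $\La_A$ we set $\s_A=\mathrm{Id}$. The \emph{billiard map} $\s_A$ is invertible modulo null sets and preserves the isometry-invariant measure on the space of lines. We say that \emph{the billiards in $A$ and $B$ commute} if
$$\s_A\s_B(L)=\s_B\s_A(L)\quad\text{for almost every }L\in\La_A\cap\La_B.$$

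We use the standard models in $V=\rr^{d+1}$: the hyperplane $x_0=1$, the unit sphere and the upper sheet of the hyperboloid. Set $G=\operatorname{diag}(\varepsilon,1,\dots,1)$, with $\varepsilon=0,1,-1$ respectively. For $\xi,\eta\in V^*$ write $\xi^\sharp=G\xi\in V$ and $\ip\xi\eta=\xi(\eta^\sharp)$.

\begin{definition}
An \emph{ellipsoid} is a convex body $A\subset\Sigma$ bounded by a non-degenerate quadric. Its tangent hyperplanes are the zeros of a quadratic form $Q_A$ on $V^*$. Ellipsoids $A$ and $B$ are \emph{confocal} if these forms can be scaled so that $Q_A-Q_B$ is a multiple of $\ip\cdot\cdot$.
\end{definition}

\begin{theorem}\label{main}
Let $d\geq2$, and let $A\neq B$ be convex bodies in $\rr^d$, in $\hh^d$, or in an open hemisphere of $S^d$. The billiards in $A$ and $B$ commute if and only if $A$ and $B$ are confocal ellipsoids. In that case one of the bodies lies in the interior of the other.
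\end{theorem}

The bodies may have corners and flat faces, and they may overlap, touch or be disjoint. Nestedness and smoothness, which are hypotheses in \cite{gl2,gl}, become conclusions.

In the whole sphere $\s_{-A}=\s_A$, and nestedness can fail. Take $a_0<\dots<a_d$ and the confocal quadrics $\sum x_j^2/(a_j-\la)=0$, one with $\la\in(a_0,a_1)$ and one with $\la\in(a_{d-1},a_d)$. They bound two ellipsoids such that every great hypersphere meets at least one of them. Their billiards commute by Proposition \ref{conv} below.

\begin{theorem}\label{sph}
Let $d\geq2$, and let $A\neq\pm B$ be convex bodies in $S^d$, at least one of which has a $C^1$-smooth boundary. The billiards in $A$ and $B$ commute if and only if $A$ and $B$ are confocal ellipsoids.
\end{theorem}

One case is not settled here: two bodies in $S^d$, both with singular points, such that no great hypersphere misses both.

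Theorem \ref{main} concerns a locally compact class of tables, so it implies stability without any curvature bounds. Fix a Riemannian distance on the space of lines.

\begin{corollary}\label{stab}
Fix $\rho>0$ and a closed ball in $\rr^d$, $\hh^d$ or an open hemisphere. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $A,B$ be convex bodies in this ball, each containing a ball of radius $\rho$. Suppose that the distance between $\s_A\s_B(L)$ and $\s_B\s_A(L)$ is less than $\delta$ outside a set of lines of measure less than $\delta$. Then $(A,B)$ is $\epsilon$-close in the Hausdorff metric to a pair of equal bodies or to a pair of confocal ellipsoids.
\end{corollary}

\subsection{Historical remarks}

Commutation of reflections in confocal quadrics is the classical double reflection theorem; see \cite{ccs,dr}, and \cite{ves} for space forms. That theorem also says that the four tangent hyperplanes involved belong to a pencil. Tabachnikov \cite{tab} proved that commuting planar outer billiards are concentric homothetic ellipses. He conjectured that commuting nested billiards are confocal; see also \cite{bmmt}.

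Glutsyuk proved the conjecture for nested piecewise $C^4$-smooth convex curves in $\rr^2$ \cite[theorem 5.21]{gl2}, using his classification of 4-reflective complex billiards. In \cite{gl} he proved it in space forms of dimension $d\geq3$, for nested $C^2$-smooth hypersurfaces with definite second fundamental forms. There he observed that the inner hypersurface is a caustic of the outer one, and he extended to space forms Berger's theorem \cite{berger} that only quadrics have caustics.

Gruber \cite{gruber} proved a version of Berger's theorem for convex caustics in $\rr^d$, $d\geq3$, without curvature assumptions. It essentially covers the nested case of Theorem \ref{main} in these spaces. Fierobe \cite{fierobe} studied Berger's theorem for pseudo-Euclidean and projective billiards.

We do not use these classification results, but we borrow several ideas. Lemma \ref{ell} is a dual, non-smooth form of Berger's computation. Gluing quadratic cones into one quadric, as in Lemma \ref{glue}, is classical; compare \cite{berger,bg}. So is the principle that many projective symmetries force an ellipsoid; compare \cite{mm}. The function $f$ in Section 2 is the string construction written via Crofton's formula.

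\subsection{Caustics in arbitrary position. Plan of the paper}

\begin{definition}
A convex body $A$ is a \emph{caustic} for a convex body $B$ if $\s_B(\La_A)=\La_A$ modulo null sets. No inclusion is required.
\end{definition}

For example, an ellipsoid $A$ is a caustic for a convex body bounded by pieces of quadrics confocal to $A$. Such a body may cross $A$. The next theorem says that this cannot happen in both directions.

\begin{theorem}\label{caus}
Let $d\geq3$, and let $A\neq B$ be convex bodies in $\rr^d$ or $\hh^d$. If each of them is a caustic for the other, then they are confocal ellipsoids.
\end{theorem}

In Section 2 we show that either the bodies are nested and the outer one is smooth, or both have right-angled ridges joined by common tangent lines. Section 3, the main part of the proof, excludes the second possibility. Section 4 treats pairs in which one body is $C^1$-smooth. The results stated above are deduced in Section 5.

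\section{Circumscribed cones, caps and ridges}

\subsection{Notation and limits of lines}

For $y\in\Sigma$ the map $\sharp$ identifies $y^\perp=\{\xi\in V^*:\xi(y)=0\}$ isometrically with $T_y\Sigma$. Thus a unit normal $n$ at $y$ is also the equation of a hyperplane. The reflection in this hyperplane is $r_nX=X-2n(X)n^\sharp$ on $V$ and $r_n\xi=\xi-2\ip\xi n n$ on $V^*$.

Set $A^*=\{\xi\in V^*:\xi\leq0\text{ on }A\}$. The notation $\pm A$ means $A\cup(-A)$ in the sphere and $A$ otherwise. We say that $A,B$ lie \emph{in a chart} if they are as in Theorem \ref{main}. Central projection then turns them into ordinary convex bodies.

We use the following standard facts \cite{schn}, \cite[theorem 25.6]{rock}. Almost every point of $\partial A$ is \emph{regular}, that is, has a unique outer unit normal. The other points are \emph{singular}. At almost every point $\partial A$ has a second order Taylor expansion. A \emph{limit normal} at $x$ is a limit of the normals at regular points tending to $x$. The normal cone $N_x(A)$ is pointed, upper semicontinuous in $x$, and generated by the limit normals. The set $\Nor(A)$ of pairs (boundary point, outer unit normal) is a connected Lipschitz manifold. The entry and exit points are locally Lipschitz functions on $\La_A$.

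\begin{lemma}\label{inv}
If the billiards in $A$ and $B$ commute, then each body is a caustic for the other, and $\s_A\s_B=\s_B\s_A$ almost everywhere.
\end{lemma}
\begin{proof}
We neglect null sets. If $L\in\La_A\cap\La_B$ and $\s_BL\notin\La_A$, then $\s_BL=\s_A\s_BL=\s_B\s_AL$. So $\s_AL=L$, which is false. Hence $\s_B$ maps $\La_A\cap\La_B$ into itself, and onto itself because the measure is finite. The same holds for $\s_A$. The complements of this set in $\La_A$ and in $\La_B$ are therefore invariant under both maps, and on each of them one of the maps is the identity.
\end{proof}

For commuting billiards fix an invariant full measure set of \emph{good} lines. On it the conclusions of the lemma hold pointwise, and all entry and exit points are regular.

\begin{remark}\label{lim}
Let good lines $L_k\in\La_A$ converge to a line $L$ with direction $v$. Along a subsequence, their exit points and normals converge to a point $x\in L\cap\partial A$ and a limit normal $m$ at $x$ with $\ip vm\geq0$. Then $\s_AL_k\to r_mL$. The same holds for entry points, with $\ip vm\leq0$ and $\s_A^{-1}$. Conversely, every limit normal $m$ at a point of $L$ arises in one of these two ways: draw transversal lines close to $L$ through suitable regular points and perturb them to good lines.
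\end{remark}

\subsection{Caps, walls and ridges}

In this subsection each of $A,B$ is a caustic for the other. For $y\notin\pm A$ let $C_y\subset T_y\Sigma$ be the closed cone of directions from $y$ to $A$, and let $K_y=A^*\cap y^\perp$ be its polar cone. Both are pointed and have interior points. Let $g(y)\in\Int K_y$ be the unit vector in the direction of $\int\xi\,d\xi$, the integral being taken over the unit vectors of $K_y$. The cones depend on $y$ in a locally Lipschitz way, hence so does $g$.

Let $f(y)$ be the invariant measure of the set of oriented hyperplanes having $A$ on the negative side and $y$ on the positive side. This function is continuous, and in a chart it vanishes exactly on $A$. By Crofton's formula, outside $\pm A$ it is $C^1$-smooth and its gradient is proportional to the above integral. Thus \emph{$f$ is constant along Lipschitz curves orthogonal to $g$.}

These symbols will be used at points of $\partial B$. At points $x\in\partial A\setminus\pm B$ the symbols $C_x,K_x,g(x)$ refer to the body $B$.

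\begin{lemma}\label{types}
Let $y\in\partial B\setminus\pm A$.

(a) For every limit normal $n$ at $y$ one of the following holds.
\begin{itemize}
\item $n=\pm g(y)$, the map $-r_n$ preserves $C_y$ and $K_y$, and $\ip{g(y)}\cdot>0$ on $K_y\setminus\{0\}$.
\item $n\perp g(y)$, and $r_n$ preserves $C_y$ and $K_y$. We then call $n$ a \emph{wall normal}.
\end{itemize}

(b) If $N_y(B)\cap K_y\neq\{0\}$, then $g(y)$ is a limit normal and all the other limit normals are wall normals.
\end{lemma}
\begin{proof}
(a) By Fubini's theorem, $r_n$ preserves $C_y\cup-C_y$ for almost every $y$. By continuity this holds for all limit normals. So $r_nC_y=\pm C_y$, and $r_nK_y=\pm K_y$ and $r_ng=\pm g$ with the same sign. If the sign is minus, then $n=\pm g$. In this case, for $\xi\in K_y\setminus\{0\}$ the vector $\xi-r_n\xi=2\ip\xi gg$ is a non-zero element of $K_y$.

(b) Let $0\neq u\in N_y(B)\cap K_y$. The barycenter $h$ of the unit vectors of $C_y$ satisfies $\ip hu<0$ and is orthogonal to all wall normals. So some limit normal equals $\pm g$. Only one sign occurs, since $N_y(B)$ is pointed. It is plus, since $\ip ug>0$ by (a).
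\end{proof}

\begin{definition}
Consider the points $y\in\partial B\setminus\pm A$ at which $g(y)$ is a limit normal. The regular ones form the \emph{cap} $U_B$, and the singular ones form the \emph{ridge} $R_B$. The sets $U_A,R_A$ are defined in the same way.
\end{definition}

By Lemma \ref{types}(a), a limit normal close to $g$ equals $g$. Hence $U_B$ is open in $\partial B$, it is a $C^{1,1}$-smooth hypersurface, and $R_B\subset\overline{U_B}$. The tangent hyperplanes of $U_B$ miss $A$, so $U_B$ is transversal to every supporting hyperplane of $A$.

\begin{proposition}\label{dich}
Let $A,B$ lie in a chart, $B\not\subset A$ and $R_B=\emptyset$. Then $\partial B=U_B$ and $A\subset\Int B$.
\end{proposition}
\begin{proof}
Some supporting hyperplane of $B$ has $A$ strictly on its inner side. By Lemma \ref{types}(b), $U_B\neq\emptyset$. On a component of $U_B$ the function $f$ is a positive constant. Hence the closure of this component avoids $A$ and lies in $U_B\cup R_B=U_B$. So the component is all of $\partial B$, and every supporting hyperplane of $B$ has $A$ strictly on its inner side.
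\end{proof}

Let $y\in R_B$. The segment from $g(y)$ to any wall normal crosses $\partial K_y$, so there is a non-zero $u\in N_y(B)\cap\partial K_y$. For any such $u$ and any $x\in A$ with $u(x)=0$ we call $(x,y,u)$ a \emph{bitangent triple}. By the next lemma this notion is symmetric in $A$ and $B$.

\begin{lemma}\label{triple}
Let $A,B$ lie in a chart, and let $(x,y,u)$ be a bitangent triple. Then $x\in R_A$ and $u\in N_x(A)\cap\partial K_x$. The line $L$ from $x$ to $y$ meets $A$ only at $x$ and $B$ only at $y$. At $x$ its direction $v$ is negative on $g(x)$ and positive on some wall normal. At $y$ it is positive on $g(y)$ and negative on some wall normal.
\end{lemma}
\begin{proof}
Write $u=cg(y)+w$, where $c>0$ and $w$ is a non-negative combination of wall normals. Since $-v\in C_y$, we have $\ip v{g(y)}>0$. Since $\ip vu=0$, we get $\ip vw<0$. Thus $v$ takes both signs on $N_y(B)$, so $L\cap B=\{y\}$ and $x\notin B$.

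Clearly $u\in N_x(A)\cap\partial K_x$. By Lemma \ref{types}(b), $g(x)$ is a limit normal at $x$. It is not proportional to $u$, so $x\in R_A$. Now repeat the first argument at $x$.
\end{proof}

\section{Absence of ridges}

\begin{theorem}\label{noridge}
Let $A,B$ lie in a chart, and let their billiards commute. Then $R_B=\emptyset$. In $\rr^d$ and $\hh^d$ with $d\geq3$ it suffices that each body be a caustic for the other.
\end{theorem}

\subsection{Proof of Theorem \ref{noridge} in dimension two}

Suppose that $(x,y,u)$ is a bitangent triple, and let $L$ be the line from $x$ to $y$. At $x$ there are exactly two limit normals, $m_0=g(x)$ and $m_1\perp m_0$. At $y$ they are $n_0=g(y)$ and $n_1\perp n_0$. Set
$$M=r_{m_1}L=-r_{m_0}L,\qquad N=r_{n_0}L=-r_{n_1}L.$$
By Lemmas \ref{types} and \ref{triple}, the line $M$ enters $\Int A$ at $x$ and supports $B$, while $N$ enters $\Int B$ at $y$ and supports $A$. In particular, $M,N\neq\pm L$. Below we pass to subsequences freely and use Remark \ref{lim}.

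\smallskip
{\bf Claim 1.} {\it No limit normal of $A$ at a point of $N$ is orthogonal to $N$. The same holds for $B$ and $M$.}

Otherwise there are good lines $N_k\in\La_A$ and a sign $e=\pm1$ such that both $N_k$ and $\s_A^eN_k$ tend to $N$. Then $\s_B^{-1}N_k$ and $\s_B^{-1}\s_A^eN_k$ each tend to $L$ or $-L$. But $\s_B^{-1}N_k\in\La_A$ and $L\cap A=\{x\}$, so $\s_A^e\s_B^{-1}N_k\to\pm M$. This contradicts commutation. The second statement is symmetric, and the claim is proved.

\smallskip
Thus $N\cap A$ is a single corner $s$, and $M\cap B$ is a single corner $t$. Let $v_N,v_M$ be the directions of $N,M$ at these points. The limit normals $m_\pm$ at $s$ and $n_\pm$ at $t$ can be labelled so that $\pm\ip{v_N}{m_\pm}>0$ and $\pm\ip{v_M}{n_\pm}>0$.

\smallskip
{\bf Claim 2.} {\it One has $s\neq t$.}

Take $y'\in U_B$ close to $y$. Let $L'$ be the line from $x$ to $y'$, and let $M'=r_{m_1}L'$. The line $L'$ supports $A$. Hence $\s_BL'$ is a supporting line of $A$ close to $N$, and so it meets $A$ only at $s$. The line $M'$ lies in $\La_B$. Its exit point $t'$ differs from $t$ and is regular for almost every $y'$.

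Let good lines $L_k\in\La_A$ tend to $L'$. Then $\s_B\s_AL_k\to\s_BM'$, while $\s_A\s_BL_k$ tends to a line through $s$. So $\s_BM'$ contains $s$ and $t'$. As $y'\to y$, we have $t'\to t$ and $\s_BM'\to r_{n_+}M$, which is not orthogonal to $n_+$. If $s=t$, however, $\s_BM'$ contains the chord $tt'$, so its limit is the one-sided tangent with normal $n_+$. This proves the claim.

\smallskip
Now let good lines $L_k\in\La_A\cap\La_B$ tend to $L$. Then $\s_AL_k\to M$ and $\s_B^{\pm1}L_k\to\pm N$. Set
$$W^\pm=\lim\s_A\s_B^{\pm1}L_k=\lim\s_B^{\pm1}\s_AL_k.$$
By the first expression, $W^\pm$ passes through $s$ with direction $\pm v_N-c_\pm m_\pm$, where $c_\pm>0$. These two directions are not opposite, since $N_s(A)$ is pointed. So $W^-\neq-W^+$.

By the second expression, $W^\pm$ passes through $t$ with direction $v_M\mp c'_\pm n_\pm$, where $c'_\pm>0$. These two directions are not equal, since $N_t(B)$ is pointed. So $W^-\neq W^+$.

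But both lines pass through the two distinct points $s$ and $t$. This contradiction proves the theorem for $d=2$. \qed

\subsection{Cones with vertices in the cap}

In the rest of Section 3, $d\geq3$, the bodies lie in a chart, and each is a caustic for the other. A \emph{flat piece} is a non-empty open subset of $U_B$ contained in a hyperplane.

\begin{lemma}\label{ell}
If an open set $U'\subset U_B$ contains no flat piece, then $K_y$ is an elliptic cone for every $y\in U'$.
\end{lemma}
\begin{proof}
The normal $n=g$ is a locally Lipschitz map $U'\to V^*$. Its derivative at a point $y$ of differentiability is the shape operator $S$. This is a symmetric non-negative operator on $T=y^\perp\cap n^\perp$. The points where $S$ exists and is non-zero are dense in $U'$. By continuity it suffices to treat such a point.

The convex body $D=\{\eta\in T:n+\eta\in K_y\}$ is symmetric about $0$. Let $\eta\in\partial D$, let $\nu$ be an outer normal of $D$ at $\eta$, and let $e\in T$ be orthogonal to $\eta$. The hyperplane $\xi=n+\eta$ is transversal to $U'$. So it contains a curve $y(t)\in U'$ with $y(0)=y$ and $\dot y(0)=e$. By Lemma \ref{types}(a),
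$$\xi(t)=2\ip\xi{n(y(t))}\,n(y(t))-\xi\in A^*.$$
We have $\xi(0)=n-\eta$ and $\dot\xi(0)=2\ip\eta{Se}n+2Se$.

The functional $cn+\zeta\mapsto-\ip\nu\zeta-c\ip\nu\eta$ supports $K_y$ at $n-\eta$. It extends to a supporting functional of $A^*$, because $y^\perp$ meets $\Int A^*$. Hence it vanishes on $\dot\xi(0)$. As $e\perp\eta$ is arbitrary, we obtain
\begin{equation}\label{eig}
Sw\in\rr\eta,\qquad\text{where }w=\nu+\ip\nu\eta\eta,\quad\ip w\eta=\ip\nu\eta(1+|\eta|^2)>0.
\end{equation}

Suppose that $S$ is degenerate. For $\eta\notin\operatorname{Im}S$ formula (\ref{eig}) gives $w\perp\operatorname{Im}S$. Let such points $\eta$ tend to a point of $\partial D\cap\operatorname{Im}S$. In the limit $\ip w\eta=0$, which is impossible.

So $S$ is invertible and $w=\mu S^{-1}\eta$ with $\mu\neq0$. For $\dot\eta\perp\nu$ this yields
$$\frac{\ip{S^{-1}\eta}{\dot\eta}}{\ip{S^{-1}\eta}\eta}=\frac{\ip w{\dot\eta}}{\ip w\eta}=\frac{\ip\eta{\dot\eta}}{1+|\eta|^2}.$$
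Thus $\ip{S^{-1}\eta}\eta/(1+|\eta|^2)$ is constant along Lipschitz curves in $\partial D$. Since $\dim D\geq2$, it is constant on $\partial D$. Hence $D$ is an ellipsoid.
\end{proof}

\begin{lemma}\label{glue}
Let $y\in U_B\cup R_B$, and let $U'$ be the intersection of $U_B$ with a small neighborhood of $y$. Suppose that $U'$ contains no flat piece. Then there is a quadratic form $q$ on $V^*$ whose restriction to every $y'^\perp$, $y'\in U'$, is Lorentzian with light cone $\pm\partial K_{y'}$.
\end{lemma}
\begin{proof}
For $y_i\in U'$ let $q_i$ be a Lorentzian form on $y_i^\perp$ defining $K_{y_i}$. The chords of $U'$ are almost orthogonal to $g(y)$, so the lines containing them miss $A$. Therefore $y_i^\perp\cap y_j^\perp$ meets $\Int A^*$, and $q_i,q_j$ restrict to proportional Lorentzian forms on it.

Fix $y_i\neq y_j$. Call $y_k$ \emph{general} for this pair if it is not on the line $y_iy_j$ and $q_k\not\equiv0$ on $y_i^\perp\cap y_j^\perp\cap y_k^\perp$. The second condition is automatic for $d\geq4$. For $d=3$ it excludes the two supporting planes of $A$ through $y_iy_j$, which are transversal to $U'$. So the general points form an open dense set.

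Choose $y_1\neq y_2$ and a form $q$ restricting to non-zero multiples of $q_1$ and $q_2$. Let $y_3$ be general. On $y_i^\perp\cap y_3^\perp$, $i=1,2$, we have $q=\alpha_iq_3$, and $\alpha_1=\alpha_2\neq0$ by generality. So on $y_3^\perp$ the form $q-\alpha_1q_3$ is a multiple of $\xi(y_1)\xi(y_2)$. Subtracting this multiple from $q$, we make $q$ proportional to $q_3$ as well.

If $y_4$ is general for all three pairs, the same argument shows that some $q-\alpha q_4$ vanishes on three distinct hyperplanes of $y_4^\perp$. Hence it is zero. By continuity, $q$ vanishes on $\partial K_{y'}$ for all $y'\in U'$. Its restriction to $y'^\perp$ is non-zero, since it is non-zero on $y'^\perp\cap y_1^\perp$.
\end{proof}

\begin{lemma}\label{flat}
Let $\Phi$ be a flat piece with outer normal $\pi$. Let $p\in A$ lie on a supporting hyperplane of $A$ that meets $\Phi$. Then $\Sigma=S^d$ and $-r_\pi p\in A$. In particular, there are no flat pieces in $\rr^d$ or $\hh^d$.
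\end{lemma}
\begin{proof}
Let $\xi\in\partial A^*$ be this hyperplane. All hyperplanes close to $\xi$ meet $\Phi$. By Lemma \ref{types}(a), the map $-r_\pi$ sends a neighborhood of $\xi$ in $A^*$ onto a neighborhood of $-r_\pi\xi$ in $A^*$. So the functional $-r_\pi p$ supports $A^*$ at $-r_\pi\xi$, locally and hence globally. Thus $-r_\pi p$ lies in the cone over $A$. In $\rr^d$ and $\hh^d$ this is impossible, because its coordinate $x_0$ is negative.
\end{proof}

Call a bitangent triple $(x,y,u)$ \emph{adapted} if $u=cg(x)+m$, where $m$ lies on an extreme ray of the cone generated by the wall normals at $x$. Every $x\in R_A$ belongs to an adapted triple.

For an adapted triple, let $I$ be the open sector spanned by $g(x)$ and $m$. Since $d\geq3$, it lies in the boundary of $N_x(A)$ in $x^\perp$. It crosses $y^\perp$ transversally at $u$. So for $y'$ close to $y$ it crosses $y'^\perp$ at a covector $u(y')\in\partial K_{y'}$ close to $u$.

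\begin{lemma}\label{noflat}
Let the billiards commute, and let $(x,y,u)$ be an adapted triple. Then some neighborhood of $y$ contains no flat piece.
\end{lemma}
\begin{proof}
Suppose that $\Phi$ is a flat piece close to $y$, with normal $\pi$. Then $\Sigma=S^d$, and we identify $V$ with $V^*$. Fix $y'\in\Phi$, and set $x_1=x$, $u_1=u(y')$.

\emph{Step 1: a second contact point.} There are $x_2\in A\setminus\{x_1\}$ and $u_2\in\partial K_{y'}$ with $u_2(x_2)=0$ that are arbitrarily close to $x_1$ and $u_1$. This is clear if $u_1$ touches $A$ in more than one point. Otherwise it suffices to find $u_2\in\partial K_{y'}$ close to $u_1$ with $u_2(x)\neq0$. If there were none, $N_x(A)$ would contain a neighborhood of $u_1$ in $x^\perp\cap y'^\perp$. It also contains $I$, so $u_1$ would be an interior point of $N_x(A)$, which is false.

The vectors $x_1,x_2,\pi$ are linearly independent. Indeed, $u_i(\pi)>0$ by Lemma \ref{types}(a), so $x_1\neq\pm\pi$. If $x_2=\alpha x_1+\gamma\pi$, then $\alpha>0$. Applying $u_1$ gives $\gamma\leq0$, and applying $u_2$ gives $\gamma\geq0$. This would mean $x_2=x_1$.

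\emph{Step 2: focusing.} Let $p=x_i$ and $s=-r_\pi p\in A$. Write $u_i=cg(p)+w$ with $w\perp g(p)$. Here $c>0$, so $g(p)$ is a limit normal and $w\in N_p(A)$. The direction from $p$ to $y'$ is negative on $g(p)$ and positive on $w$. Hence the lines $L$ from $p$ to the points of a neighborhood of $y'$ in $\Phi$ meet $A$ only at $p$. This neighborhood can be kept fixed as $x_2\to x_1$.

The lines $\s_BL=r_\pi L$ pass through $s$ and miss $\Int A$. So almost all of them meet $A$ only at $s$. Approximate such a line $L$ by good lines $L_k$ whose entry normals for $A$ tend to $g(p)$. Then $\s_A^{-1}\s_BL_k$ tends to a line through $s$.

On the other hand, $\s_A^{-1}L_k\to L_0=r_{g(p)}L$. The direction of $L_0$ at $p$ lies in $-\Int C_p$. So $L_0$ leaves $B$ at a point $t$ facing $p$. For almost every $L$ the point $t$ is regular, and its normal $\nu$ satisfies $\nu(p)>0$. Commutation gives $s\in r_\nu L_0$, that is,
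\begin{equation}\label{foc}
-p+2\pi(p)\pi=\alpha t+\beta\bigl(p-2\nu(p)\nu\bigr)\quad\text{for some }\alpha,\beta\in\rr.
\end{equation}
As $L$ varies, $t$ fills an open subset of $\partial B$. For $x_2$ close to $x_1$, the two open subsets contain a common connected open set $\Psi$.

\emph{Step 3: contradiction.} For almost every $t\in\Psi$ the vectors $t,x_1,x_2,\pi$ are independent, since $\Psi$ is transversal to the rays from $x_1$. Then $\beta\neq0$ in (\ref{foc}), and
$$\nu\in\Span(t,x_1,\pi)\cap\Span(t,x_2,\pi)=\Span(t,\pi).$$
Hence $\pi\in\Span(t,\nu)$ almost everywhere, so $\pi$ takes a constant value $a\leq0$ on $\Psi$.

Comparing the coefficients of $p$ in (\ref{foc}) gives $\beta=-1$. Taking the product with $\nu$ then gives $\pi(p)\ip\pi\nu=\nu(p)$. As $\pi(p)<0<\nu(p)$, we get $\ip\pi\nu<0$. So near $\Psi$ the body $B$ coincides with $\{\pi\geq a\}$. For $a<0$ this set is not locally convex. For $a=0$ this contradicts $B\subset\{\pi\leq0\}$.
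\end{proof}

\subsection{Proof of Theorem \ref{noridge} in higher dimensions}

The \emph{contour} from $y'$ is the set of points of $A$ lying on supporting hyperplanes of $A$ through $y'$.

\begin{proposition}\label{contour}
In the conditions of Theorem \ref{noridge}, let $(x,y,u)$ be an adapted triple. Then all $y'\in U_B$ close to $y$ have the same contour $E(y)$. It is a smooth submanifold diffeomorphic to $S^{d-2}$, it contains $x$, and it consists of singular points of $A$.
\end{proposition}
\begin{proof}
By Lemmas \ref{flat} and \ref{noflat}, Lemma \ref{glue} applies and gives $U'$ and $q$. The supporting hyperplanes of $A$ that meet $U'$ form an open set $O\subset\partial A^*$, and $q=0$ on $O$. The hyperplanes $u(y')\in I$, $y'\in U'$, are transversal to $U'$. So there are infinitely many of them, and $q$ vanishes on the 2-plane spanned by $I$.

Recall that $q$ is Lorentzian on $y'^\perp$. If $q$ were non-degenerate, its signature would thus be $(2,d-1)$ up to sign. For $d\geq3$ such a quadric has an indefinite second fundamental form, so it cannot contain $O$. Hence $q$ has a one-dimensional kernel $\rr\kappa$, transversal to $y'^\perp$.

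Near each $\xi\in O$ the hypersurface $\partial A^*$ coincides with the smooth hypersurface $\{q=0\}$. Therefore $\xi$ touches $A$ at exactly one point, which is proportional to $q(\xi,\cdot)\in V$. The hyperplanes $\xi+t\kappa$ with small $t$ touch $A$ at the same point, so this point is singular. As $\xi$ runs over $\partial K_{y'}$, the contact point runs over the quadric in $\kappa^\perp$ dual to the light cone of $q$ in $V^*/\rr\kappa$. This quadric does not depend on $y'$. It contains $x$, because $u(y')$ touches $A$ at $x$.
\end{proof}

Suppose that $R_B\neq\emptyset$. Every $x\in R_A$ belongs to an adapted triple, so it lies on a smooth $(d-2)$-dimensional submanifold of $A$. Hence $N_x(A)$ is two-dimensional, and there is only one wall normal at $x$. So every bitangent triple is adapted. The same is true with $A$ and $B$ interchanged. Thus $E(y)\subset\partial A$ is defined for all $y\in R_B$, and $E(x)\subset\partial B$ for all $x\in R_A$. Since $R_B\subset\overline{U_B}$, the map $y\mapsto E(y)$ is locally constant on $R_B$.

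Fix a bitangent triple $(x,y,u)$, so that $x\in E(y)$ and $y\in E(x)$. We claim that $E(x)\subset R_B$.

At every $t\in E(x)\setminus A$ the limit normals of $B$ span the normal 2-plane of $E(x)$. By Lemma \ref{types}(a), either one of them is $\pm g(t)$ and $g(t)\perp E(x)$, or $g(t)$ is tangent to $E(x)$. The set $F=R_B\cap E(x)$ is closed in $E(x)\setminus A$. It is also open: near a point of $F$ the vector $g$ is not tangent to $E(x)$, and $-g$ is not a normal, by semicontinuity. Along $F$ we have $g\perp E(x)$. So $f$ is a positive constant on the component of $F$ containing $y$, and the closure of this component avoids $A$. Since $E(x)$ is connected, the claim follows.

By local constancy, $E(t)=E(y)\ni x$ for all $t\in E(x)$. Hence no line from $x$ to a point of $E(x)$ meets $\Int A$. By continuity of the cones, every generator of $\partial C_x$ is directed along such a line.

Let $m$ be the wall normal at $x$. All the directions $-m-\la g(x)$, $\la>0$, point into $\Int A$. They lie in $C_x$ for large $\la$ and outside $C_x$ for small $\la$. So one of them lies on $\partial C_x$. This contradiction completes the proof of Theorem \ref{noridge}. \qed

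\section{Pairs with a $C^1$-smooth body}

\begin{theorem}\label{c1}
Let $d\geq2$, let the billiards in $A$ and $B$ commute, and let $\partial B$ be $C^1$-smooth. Assume one of the following:

(N) $A\subset\Int B$;

(X) $\Sigma=S^d$, and no hyperplane misses both $A$ and $B$.

\noindent Then $A$ and $B$ are confocal ellipsoids.
\end{theorem}

We keep these hypotheses in Subsections 4.1 and 4.2. Now $\s_B$ is a homeomorphism of $\La_B$. It preserves the open set $\La_A\cap\La_B$ exactly, since this set is the interior of its closure in $\La_B$.

\subsection{The pencil of tangent hyperplanes}

\begin{lemma}\label{ae}
The set $\partial A\cap\pm\partial B$ has zero area. For almost every $x\in\partial A$ the tangent hyperplane at $x$ meets $\Int B$.
\end{lemma}
\begin{proof}
Only case (X) needs a proof. A supporting hyperplane of one body meets the other, since otherwise a nearby hyperplane would miss both. So $\pm g$ is never a limit normal. Apply Lemma \ref{types}(b), replacing $B$ by $-B$ if necessary. It shows that a common supporting hyperplane touches $A$ only at points of $\pm B$. Thus the second assertion follows from the first.

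Suppose that $Z=\partial A\cap\partial B$ has positive area; the case of $-B$ is the same. At almost every $x\in Z$ the outer normals $m$ of $A$ and $n$ of $B$ satisfy $m=\pm n$. If $m=n$, the face $A\cap\{m=0\}$ is connected, lies in $\pm B$ and contains $x$. So it lies in $B$. For $\xi\in\Int B^*$ and small $\epsilon>0$ the hyperplane $m+\epsilon\xi$ then misses both bodies, contrary to (X). Thus $m=-n$ almost everywhere on $Z$.

A good line $L$ leaving $A$ at such a point enters $B$ there. So $\s_B\s_AL=L$, whence $\s_BL=\s_A^{-1}L$. For almost every $L$ this line differs from $\pm L$. Then the exit point of $L$ from $B$ coincides up to sign with its entry point into $A$, and so $L\subset(\pm A)\cup(\pm B)$. But the complement of this union is open and non-empty: it contains the intersection of a hyperplane missing $A$ with one missing $B$. So for each $x$ the inclusion fails for an open set of directions, a contradiction.
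\end{proof}

\begin{lemma}\label{pencil}
Let $x\in\partial A\setminus\pm\partial B$ be a regular point with normal $m$, whose tangent hyperplane meets $\Int B$. Let $L\in\La_B$ leave $A$ at $x$, and let it leave $B$ at $y$ with normal $n$. If the exit point $z$ of $\s_BL$ from $A$ is regular with normal $m'$, then $m\in\Span(n,m')$.
\end{lemma}
\begin{proof}
Consider all $L\in\La_B$ through $x$ with direction $v$ satisfying $\ip vm>0$. Set $L_1=r_mL$, $L_2=\s_BL$ and $L_3=\s_BL_1$. Let $y$ and $y'$ be the exit points of $L$ and $L_1$ from $B$, and let $z$ be that of $L_2$ from $A$. Approximation by good lines gives $L_3=r_{m'}L_2$ for some normal $m'$ at $z$. Put
$$\tau=[xy]+[yz]-[xy']-[y'z].$$
The brackets denote signed lengths along $L,L_2,L_1,L_3$ respectively, taken modulo $2\pi$ in the sphere.

Keep $x$ fixed and parametrize the lines by $(y,n)\in\Nor(B)$. Then $y,y',z$ are locally Lipschitz, and the four lines vary continuously. Let $v_i$ be the direction of $L_i$. Along a Lipschitz path of parameters, the first variation formula gives almost everywhere
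$$\dot\tau=\ip{v-v_2}{\dot y}-\ip{v_1-v_3}{\dot y'}+\ip{v_2-v_3}{\dot z}.$$
In each term the first factor is a multiple of a normal, and the second is the velocity of a curve in the corresponding body. So $\dot\tau=0$, and $\tau$ is locally constant.

The directions at $x$ of the lines in $\La_B$ form either the whole sphere or two opposite open convex sets, each meeting $m^\perp$. So in every component of our family, $v$ can tend to a direction in $m^\perp$ of a line in $\La_B$. Then $L,L_1$ have a common limit, and so do $y,y'$ and $L_2,L_3$. Hence $\tau\to0$, and therefore $\tau\equiv0$.

The points $r_nr_my'$ and $r_{m'}y'$ lie on $L_2$, at signed distances $[xy']-[xy]$ and $[yz]-[y'z]$ from $y$. So they coincide. Thus the three hyperplanes $m,n,m'$ bisect the sides of the triangle $y'$, $r_my'$, $r_{m'}y'$.

To conclude, define covectors $D_p(X)=|p|^2-2\,p\cdot X$ in $\rr^d$ and $D_p=Gp$ in the other two geometries. For any reflection $r_l$ the covector $D_p-D_{r_lp}$ is a multiple of $l$, and it is non-zero if $r_lp\neq p$. Summing over the sides of the triangle gives $am+bn+cm'=0$. Here $a\neq0$, since $L_1$ is transversal to the hyperplane $m$ and $y'\neq\pm x$.
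\end{proof}

\subsection{Projective symmetries}

By an \emph{involution} we mean a projective involution fixing a hyperplane pointwise (the axis) and one more point (the center).

\begin{lemma}\label{sym}
Let $y\in\partial B\setminus\pm\partial A$ have normal $n$. Then $A$ is invariant under an involution with axis $\{n=0\}$ and center in $\Span(y,n^\sharp)$.
\end{lemma}
\begin{proof}
Send the axis to infinity by using the affine coordinates $(X,h)\mapsto n^\sharp+X+hy$, where $X\in T_y\partial B$ and $h\in\rr$. The lines through $y$ transversal to $\partial B$ become the vertical lines $\ell_X$. The map $\s_B$ sends $\ell_X$ directed downwards to $\ell_{-X}$ directed upwards.

Let $D=-D$ be the set of $X$ for which $\ell_X$ meets $\Int A$. Let $\psi_\downarrow(X)$ and $\psi_\uparrow(X)$ be the heights of the exit points from $A$ for the two orientations. By Lemmas \ref{ae} and \ref{pencil}, for almost every $X\in D$ the tangent hyperplanes at $(X,\psi_\downarrow(X))$ and $(-X,\psi_\uparrow(-X))$ are parallel. So the locally Lipschitz function
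$$c(X)=\psi_\downarrow(X)+\psi_\uparrow(-X)$$
is locally constant. If it is constant, then $(X,h)\mapsto(-X,c-h)$ is the required involution. This settles case (N) and the case $y\in\pm\Int A$, where $D$ is connected.

In the remaining case $y\notin\pm A$ and $n$ is a wall normal. Then $D=D_1\cup-D_1$, where $D_1$ is convex and corresponds to $C_y\cap\{\ip\cdot n>0\}$. Let $l=\psi_\uparrow-\psi_\downarrow$ be the chord length. For $X\in D_1$ we have
$$l(X)-l(-X)=c(-X)-c(X)=:\gamma(y),$$
and $\gamma$ is continuous in $y$.

Suppose that $\gamma(y)>0$. Then $l\geq\gamma>0$ on $D_1$. So for all $y'\in\partial B$ close to $y$, every generator of $\partial C_{y'}$ on the outer side of $\partial B$ meets $A$ in a segment. Take $u_0=ag(y)+bn\in\partial K_y$ with $a,b>0$. It touches $C_y$ only along such generators, and it is transversal to $\partial B$ at $y$. Hence all the supporting hyperplanes of $A$ close to $u_0$ touch $A$ in more than one point. This is impossible, since the support function is differentiable almost everywhere. The case $\gamma(y)<0$ is symmetric. So $\gamma=0$, and $c$ is constant.
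\end{proof}

\subsection{Proof of Theorem \ref{c1}}

\begin{lemma}\label{two}
Let $K\subset\mathbb{RP}^d$ be a convex body. Let a line through $\Int K$ meet $\partial K$ at $a$ and $b$, and let $\partial K$ have a second order expansion at $a$. Suppose that $K$ is invariant under two involutions whose centers are distinct points of this line, both interior or both exterior to $K$. Then $K$ is an ellipsoid.
\end{lemma}
\begin{proof}
Lift the involutions to linear maps preserving the cone over $K$. Both interchange the rays $a$ and $b$, and their axes meet the line at distinct points. Their product $P$ is the identity on the intersection $W$ of the axes, and $W$ is complementary to $\Span(a,b)$. Moreover, $Pa=\la a$ and $Pb=\la^{-1}b$ with $0<\la\neq1$.

Write vectors as $\alpha a+\beta b+w$, $w\in W$. Iterating $P^{\pm1}$ shows that $\alpha,\beta\geq0$ on the cone. In the chart $\alpha=1$ the body is an epigraph $\beta\geq\varphi(w)$. Here $\varphi$ is finite near $0$ and satisfies $\varphi(\la w)=\la^2\varphi(w)$. So $\varphi$ equals its quadratic Taylor polynomial at $0$.
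\end{proof}

\begin{lemma}\label{conf}
Let $A$ be an ellipsoid and $B$ a convex body. If $Q_A(n,\cdot)\in\Span(y,n^\sharp)$ for all $(y,n)\in\Nor(B)$, then $B$ is an ellipsoid confocal to $A$.
\end{lemma}
\begin{proof}
Along a Lipschitz path in $\Nor(B)$ we have $n(y)=n(\dot y)=0$ and $\ip nn=1$. Hence $\dot n(y)=\dot n(n^\sharp)=0$, and so $Q_A(n,\dot n)=0$. Thus $Q_A(n,n)$ is a constant $\la$, and $\partial B^*$ lies in the zero set of $Q_A-\la\ip\cdot\cdot$. This form is non-zero, since $Q_A\neq0$ and $Q_A$ vanishes on some unit covectors. A convex body whose boundary lies in a quadric is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{c1}]
Regard $A^*$ and $B^*$ as convex bodies in the dual projective space. In case (N), $B^*\subset\Int A^*$. In case (X) their interiors are disjoint. Since $B^*$ is strictly convex, they then have at most two common points.

The dual of the involution of Lemma \ref{sym} preserves $A^*$ and has center $n$. By Lemma \ref{ae}, these centers are dense in $\partial B^*$. An involution of $A^*$ with center outside $\partial A^*$ interchanges the ends of the chords through the center. So these involutions converge when their centers converge to a point outside $\partial A^*$. Hence every point of $\partial B^*\setminus\partial A^*$ is the center of an involution of $A^*$.

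Choose a line meeting $\Int A^*$ and $\Int B^*$, avoiding $\partial A^*\cap\partial B^*$, and crossing $\partial A^*$ at a point with a second order expansion. Apply Lemma \ref{two} to its two points on $\partial B^*$. It follows that $A^*$ is an ellipsoid, and so is $A$.

The center of an involution preserving an ellipsoid is the pole of its axis. So Lemma \ref{sym} gives $Q_A(n,\cdot)\in\Span(y,n^\sharp)$ on a dense subset of $\Nor(B)$, and hence everywhere. Lemma \ref{conf} completes the proof.
\end{proof}

\section{Proofs of the main results}

The next proposition is the double reflection theorem \cite{ccs,dr}. We include a proof in order to check that exit points correspond to exit points in every mutual position.

\begin{proposition}\label{conv}
The billiards in confocal ellipsoids commute.
\end{proposition}
\begin{proof}
Let $Q_A=Q_B+\la\ip\cdot\cdot$, $\la\neq0$, and regard the forms as maps $V^*\to V$. Let a generic line $L$ leave $A$ and $B$ at the points $x=Q_Am$ and $y=Q_Bn$ (up to scalars), where $m,n$ are the unit normals. Then $m^\sharp=(x-Q_Bm)/\la$ and $Q_B(m,m)=-\la$. Consequently,
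$$r_my\equiv y':=Q_Bn'\pmod x,\qquad n'=n-2\frac{Q_B(m,n)}{Q_B(m,m)}\,m.$$
Here $n'$ is the second zero of $Q_B$ in $\Span(m,n)$.

If $\omega$ is an orienting bivector of a line through $Q_Bn$, then the contraction $\iota_n\omega$ is a multiple of $Q_Bn$. The sign of the coefficient distinguishes exit from entry. For $\omega=x\wedge y$ we have $r_m\omega=x\wedge y'$, $\iota_n\omega=n(x)y$ and $\iota_{n'}(r_m\omega)=n(x)y'$. So $\s_AL$ leaves $B$ at $y'$. Likewise, $\s_BL$ leaves $A$ at $z=Q_Am'$, where $m'$ is the second zero of $Q_A$ in $\Span(m,n)$.

The same computation for the pairs $(m,n')$ and $(m',n)$ shows that $\s_B\s_AL$ and $\s_A\s_BL$ both pass through $y'$ and enter $A$ at $z$. So they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Proposition \ref{conv}. Let the billiards commute. We may assume that $B\not\subset A$. By Lemma \ref{inv}, Theorem \ref{noridge} and Proposition \ref{dich}, $A\subset\Int B$ and $\partial B$ is $C^1$-smooth. Now apply Theorem \ref{c1}, case (N).
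\end{proof}

\begin{proof}[Proof of Theorem \ref{sph}]
Sufficiency is again Proposition \ref{conv}. If some hyperplane misses both bodies, then $A$ and one of $B,-B$ lie in a common open hemisphere, and Theorem \ref{main} applies. Otherwise apply Theorem \ref{c1}, case (X).
\end{proof}

\begin{proof}[Proof of Theorem \ref{caus}]
As in the proof of Theorem \ref{main}, we may assume that $A\subset\Int B$ and $\partial B=U_B$. There are no flat pieces, by Lemma \ref{flat}. So Lemma \ref{glue} gives a form $q$ near each point of $\partial B$. These forms are irreducible, and neighboring ones vanish on a common open subset of $\partial A^*$. Hence they are all proportional.

Every supporting hyperplane of $A$ meets $\partial B$. So $q=0$ on $\partial A^*$, and $A$ is an ellipsoid with $Q_A=q$. For $(y,n)\in\Nor(B)$ the map $-r_n$ preserves $K_y$. Therefore $Q_A(n,\cdot)$ vanishes on $y^\perp\cap n^\perp$, that is, it lies in $\Span(y,n^\sharp)$. Apply Lemma \ref{conf}.
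\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Suppose that for some $\epsilon$ there are counterexamples $(A_k,B_k)$ with $\delta\to0$. By Blaschke's selection theorem we may assume that they converge to a pair $(A,B)$ of convex bodies. Then $\s_{A_k}\to\s_A$ and $\s_{B_k}\to\s_B$ almost everywhere. All these maps preserve the measure and are the identity outside a fixed compact set of lines. So their compositions converge in measure. Hence the billiards in $A$ and $B$ commute, and Theorem \ref{main} gives a contradiction.
\end{proof}

\section{Open problems}

{\bf Problem 1.} Does Theorem \ref{sph} hold when both bodies have singular points? By Theorem \ref{main}, only case (X) remains. What is missing is the constancy of the function $\tau$ of Lemma \ref{pencil} across the lines through singular points of $B$.

\smallskip\noindent
{\bf Problem 2.} Find the sharp dependence of $\delta$ on $\epsilon$ in Corollary \ref{stab}.

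\end{document}
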